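\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\domain}{Dom}
\DeclareMathOperator{\real}{Re}

\def\RR{\mathcal R}
\def\one{\boldsymbol 1}

\title[Fourier-Bessel Riesz transforms in the full parameter range]
{On Riesz transforms and Sobolev spaces for Fourier-Bessel \\ expansions in the full range of the type parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the vector of Riesz transforms in the $d$-dimensional essential measure Fourier-Bessel setting.
Langowski and Nowak bounded its $L^p$ norm by $48(p^*-1)$, $p^*=\max(p,p/(p-1))$, for type parameters
$\nu\in[-1/2,\infty)^d$. We obtain the bound $18(p^*-1)$ for all $\nu\in(-1,\infty)^d$, $d\ge1$ and $1<p<\infty$.
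The order of growth in $p$ is optimal. For $p\le2$ we show that the best constant independent of $\nu$ is exactly $p^*-1$.
As a consequence, the first order Sobolev and potential spaces coincide for all $\nu$ and $d$.
This confirms two conjectures of Langowski and Nowak. The upper bounds hold for a class of product measures
that also covers Laguerre polynomial expansions and the Hankel transform, with all admissible parameters.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Dimension-free $L^p$ estimates for vectors of Riesz transforms go back to Stein \cite{St}.
For diffusions of non-negative curvature they are due to Bakry \cite{Ba}, and bounds linear in $p^*=\max(p,p/(p-1))$
can be found in Carbonaro and Dragi\v{c}evi\'c \cite{CD} and Ba\~nuelos and Os\c{e}kowski \cite{BO}.
Laguerre expansions were treated by Nowak \cite{N} and Mauceri and Spinelli \cite{MS}, Jacobi expansions by
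Nowak and Sj\"ogren \cite{NS}, and Bessel operators by Betancor et al.\ \cite{BDFS}.
Wr\'obel \cite{W2} gave a general theorem for product orthogonal expansions.
With its aid Langowski and Nowak \cite[Theorems 6.1 and 6.5]{LN} bounded by $48(p^*-1)$ the $L^p$ norm of the vector of
Riesz transforms in their essential measure Fourier-Bessel setting, for $\nu\in[-1/2,\infty)^d$.
They deduced that for $d=1$ and $\nu\ge-1/2$ the Sobolev and potential spaces are isomorphic \cite[Theorem 8.8]{LN}.

The expansions exist for all $\nu\in(-1,\infty)^d$. Below $-1/2$, however, the curvature, that is the commutator of the
derivative and its adjoint, is unbounded from below. It was conjectured in \cite[Remarks 6.2 and 8.9]{LN} that the
one-dimensional boundedness and the isomorphism persist for $\nu>-1$, possibly with norms deteriorating as $\nu\to-1$.

Three general results bear on this problem. First, Wr\'obel \cite{W1} reduced dimension-free bounds for a \emph{single}
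Riesz transform to one-dimensional bounds. Second, Ouyang, Spector and Stockdale \cite{OSS} used an obstacle problem to prove
a dimension-free weak type $(1,1)$ estimate in $\mathbb R^d$. Their method was extended by Chen, Jiang, Li and Li \cite{CJLL},
Ouhabaz \cite{O}, and Ba\~nuelos, Hormozi and Volberg \cite{BHV}. It needs no curvature assumption, so uniform boundedness
for $1<p\le2$ should be regarded as known. The same circle of ideas led to the solution of Iwaniec's conjecture \cite{AAB}.
Third, Chen, Duong, Li and Yan \cite{CDLY} treated $p>2$ on complete manifolds whose heat semigroup satisfies
$|\nabla P_tf|^2\le C_0P_t|\nabla f|^2$, with a bound depending on $p$ and $C_0$.
As far as we know, no bound for $p>2$ that is uniform in $\nu>-1$ has been available.

Our starting point is the following observation.
\vspace{5pt}\\
\noindent\emph{The curvature condition says that $w'/w$ is non-increasing, where $w$ is the density of the measure.
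It can be replaced by the condition that $xw'(x)/w(x)$ is non-increasing, which holds for every $\nu>-1$.}
\vspace{5pt}\\
\noindent
It leads to the results listed below.
\begin{itemize}
\item[(A1)]
For $p>2$, all $d\ge1$ and all $\nu\in(-1,\infty)^d$, the vector of Riesz transforms has norm at most $18(p-1)$.
Thus the norms do not deteriorate as $\nu\to-1$. The linear growth in $p$ is optimal for each $\nu$ and $d$.
This is the principal result of the paper.
\item[(A2)]
The norm is at most $p^*-1$ if $p\le2$ or $\nu\in[-1/2,\infty)^d$; here we adapt the obstacle method.
We show that each single transform obeys this bound for all $p$ and $\nu$, and that for $p\le2$ the value $p^*-1$
is attained in the limit $\nu\to-1$.
\item[(A3)]
The first order Sobolev and potential spaces coincide for all $\nu$, $d$ and $1<p<\infty$.
\item[(A4)]
The upper bounds hold as well for Laguerre polynomial expansions and for the Hankel transform,
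with all parameters greater than $-1$.
\end{itemize}
We do not determine the best constant for $p>2$, see Remark \ref{rem:open}.

The sections have the following contents.
\begin{itemize}
\item[(S2)] We describe a general product setting and place the Fourier-Bessel context in it.
\item[(S3)] We prove the key comparison of the differentiated and original semigroups (Lemma \ref{lem:comp}).
\item[(S4)] We derive two weighted square function estimates (Propositions \ref{prop:A} and \ref{prop:B}).
\item[(S5)] We state and prove the results on Riesz transforms (Theorems \ref{thm:main} and \ref{thm:gen}).
\item[(S6)] We identify the Sobolev spaces with the potential spaces (Theorem \ref{thm:Sob}).
\end{itemize}

\section{Preliminaries} \label{sec:pre}

\subsection{Notation}

Functions take values in $\mathbb C$ or $\mathbb C^k$, and $|\cdot|$ is the Euclidean norm.
The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to the measure under consideration, and
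$\|T\|_p$ is the $L^p\to L^p$ norm of an operator $T$. We put $p'=p/(p-1)$ and $p^*=\max(p,p')$.
The constant function is $\one$, and $x_i$ also denotes the $i$th coordinate function.
The relations $\lesssim$ and $\simeq$ hide positive constants; these never enter the norm bounds.

\subsection{General product setting} \label{ssec:gen}

Let $I_1,\ldots,I_d\subset(0,\infty)$ be open intervals and let $w_i$ be a smooth positive function on $I_i$. Put
$$
X=I_1\times\dots\times I_d,\qquad dm(x)=w_1(x_1)\cdots w_d(x_d)\,dx,\qquad b_i=w_i'/w_i.
$$
The formal adjoint of $\partial_i$ in $L^2(dm)$ is $\partial_i^*=-\partial_i-b_i(x_i)$.
Let $H^1=\{f\in L^2(dm):\nabla f\in L^2(dm)\}$, with weak derivatives, and let $L$ be the self-adjoint operator
associated with the form $\|\nabla f\|_2^2$ on $H^1$. The semigroup $P_t=e^{-tL}$ is positive and contractive on each $L^p(dm)$.
For $\kappa\ge0$ define
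$$
\RR_\kappa=(\RR^1_\kappa,\ldots,\RR^d_\kappa)=\nabla(L+\kappa)^{-1/2},
$$
with $\RR_0=0$ on $\ker L$. These operators are contractions in $L^2$. We shall consider two conditions.
\begin{itemize}
\item[(H)] For each $i$ the function $xb_i(x)$ is non-increasing on $I_i$.
\item[(C)] For each $i$ the function $b_i(x)$ is non-increasing on $I_i$.
\end{itemize}

\subsection{Essential measure Fourier-Bessel setting} \label{ssec:FB}

For $\nu>-1$ let $\lambda_{n,\nu}$, $n\ge1$, be the successive positive zeros of the Bessel function $J_\nu$.
Following \cite[Section 3]{LN}, define on $(0,1)$
$$
\phi_n^\nu(x)=\frac{\sqrt2\,x^{-\nu}J_\nu(\lambda_{n,\nu}x)}{|J_{\nu+1}(\lambda_{n,\nu})|},\qquad
\varphi_n^\nu=\frac{\phi_n^\nu}{\phi_1^\nu},\qquad d\eta_\nu(x)=x^{2\nu+1}\big[\phi_1^\nu(x)\big]^2dx.
$$
Then $\eta_\nu$ is a probability measure and $\{\varphi_n^\nu\}$ is an orthonormal basis in $L^2(d\eta_\nu)$.
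By \cite[Sections 2.2 and 4.1]{LN}, the density of $\eta_\nu$ has logarithmic derivative
\begin{equation} \label{bFB}
b(x)=\frac{2\nu+1}{x}-2R^\nu(x),\qquad
R^\nu(x)=\sum_{k\ge1}\frac{2\lambda_{1,\nu}^2x}{\lambda_{k,\nu}^2-\lambda_{1,\nu}^2x^2},
\end{equation}
and $-(\varphi_n^\nu)''-b(\varphi_n^\nu)'=(\lambda_{n,\nu}^2-\lambda_{1,\nu}^2)\varphi_n^\nu$.
We need two more facts, valid for all $\nu>-1$. Each $\varphi_n^\nu$ is bounded and
$|(\varphi_n^\nu)'(x)|\lesssim x(1-x)$, see \cite[Proposition 5.1]{LN}. The linear span of the system is dense in
$L^p(d\eta_\nu)$, $1\le p<\infty$, see \cite[Remark 6.3 and Proposition 8.1]{LN}.

For $\nu\in(-1,\infty)^d$ let $\eta_\nu$ and $\varphi_n^\nu$ be the corresponding tensor products on $(0,1)^d$.
The space $S_\nu=\lin\{\varphi_n^\nu\}$ is again dense in $L^p(d\eta_\nu)$, $1\le p<\infty$.
The self-adjoint Laplacians of \cite{LN} are given by
$$
\mathfrak L_\nu\varphi_n^\nu=\Big(\sum_{i=1}^d\lambda_{n_i,\nu_i}^2\Big)\varphi_n^\nu,\qquad
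\mathfrak L_\nu^M=\mathfrak L_\nu-\kappa_\nu,\qquad \kappa_\nu=\sum_{i=1}^d\lambda_{1,\nu_i}^2.
$$
The vectors of Riesz transforms are $\mathfrak R_\nu=\nabla\mathfrak L_\nu^{-1/2}$ and
$\mathfrak R_\nu^M=\nabla(\mathfrak L_\nu^M)^{-1/2}$, the latter being zero on constants.

\begin{lemma} \label{lem:parts}
Let $m=\eta_\nu$ and $h=h_1\otimes\dots\otimes h_d$. Assume that $h_i\in C^\infty(0,1)$, that $h_i$ and $h_i''+b_ih_i'$
are bounded, and that $|h_i'(x)|\lesssim x(1-x)$. If $f,\nabla f\in L^1(d\eta_\nu)$, then
$$
\langle\nabla f,\nabla h\rangle=\Big\langle f,\sum_i\partial_i^*\partial_ih\Big\rangle.
$$
In particular, $h\in\domain L$ and $Lh=\sum_i\partial_i^*\partial_ih$.
\end{lemma}

\begin{proof}
As in \cite[Lemma 8.3]{LN}, take $\gamma_k\in C_c^\infty(0,1)$ such that $0\le\gamma_k\le1$, $\gamma_k=1$ on
$(1/k,1-1/k)$ and $|\gamma_k'(x)|\lesssim1/[x(1-x)]$ uniformly in $k$. Integration by parts in $x_i$ gives
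$$
\langle\partial_if,\gamma_k(x_i)\partial_ih\rangle
=\langle f,\gamma_k(x_i)\partial_i^*\partial_ih-\gamma_k'(x_i)\partial_ih\rangle.
$$
Let $k\to\infty$, use dominated convergence and sum over $i$.
\end{proof}

The lemma applies to each $\varphi_n^\nu$. Hence, for $m=\eta_\nu$,
\begin{equation} \label{ident}
\mathfrak L_\nu^M=L,\qquad \mathfrak R_\nu^M=\RR_0,\qquad \mathfrak R_\nu=\RR_{\kappa_\nu}.
\end{equation}
The function $R^\nu$ in \eqref{bFB} is positive and increasing. Therefore (H) holds for all $\nu\in(-1,\infty)^d$,
and (C) holds for $\nu\in[-1/2,\infty)^d$.

\section{Differentiated semigroups} \label{sec:semi}

We call the product setting \emph{regular} if each $\overline{I_i}$ is a compact subset of $(0,\infty)$ and $w_i$ is smooth
and positive on $\overline{I_i}$. Regularity is assumed throughout Sections \ref{sec:semi} and \ref{sec:sq}.
It will be removed by approximation in Section \ref{ssec:upper}.

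On $I_i$ consider $L_i=\partial_i^*\partial_i=-\partial_i^2-b_i\partial_i$ with Neumann boundary conditions and
$M_i=\partial_i\partial_i^*=-\partial_i^2-b_i\partial_i-b_i'$ with Dirichlet boundary conditions.
These are non-negative regular Sturm-Liouville operators, $L=\sum_iL_i$ and $P_t\one=\one$. Put
$$
\mathbb M_i=M_i+\sum_{j\ne i}L_j,\qquad Q_t^i=\exp(-t\mathbb M_i).
$$
The form domain of $\mathbb M_i$ consists of the functions in $H^1$ that vanish on the two faces $x_i\in\partial I_i$.
For $t>0$ the kernel of $Q_t^i$ is symmetric, bounded and strictly positive on $X\times X$, and
\begin{equation} \label{inter}
\partial_iP_tf=Q_t^i\partial_if,\qquad f\in H^1.
\end{equation}
Under (C) the maximum principle gives $Q_t^if\le P_tf$ for $f\ge0$. To state our substitute for this, define
$$
T_t^if=\frac1{x_i}Q_t^i(x_if),\qquad \widehat P_t^if=P_tf+\frac{2t}{x_i}\partial_iP_tf.
$$

\begin{lemma} \label{lem:comp}
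Assume {\rm(H)}. Then
$$
0\le T_t^if\le\widehat P_t^if,\qquad 0\le f\in L^2(dm),\quad t>0.
$$
In particular, $\widehat P_t^i$ is a positive operator with $\widehat P_t^i\one=\one$, and $\{T_t^i\}$ is a positive
symmetric semigroup on $L^2(x_i^2dm)$ with $T_t^i\one\le\one$.
\end{lemma}

\begin{proof}
In the variables $x_j$, $j\ne i$, both operators act as the positive operators $e^{-tL_j}$.
So we may take $d=1$ and drop the index. By density we may assume that $f\in C_c^\infty(I)$.
Then $u=P_tf\ge0$ and $Q_t(xf)$ are smooth on $\overline I\times[0,\infty)$. On the level of differential expressions,
$$
M(xu)=xLu-2\partial_xu-(xb)'u,\qquad M\partial_xu=\partial_xLu.
$$
Hence $F=xu+2t\partial_xu-Q_t(xf)$ satisfies
$$
(\partial_t+M)F=-(xb)'u\ge0.
$$
Further, $F=0$ for $t=0$, and $F=xu\ge0$ at the endpoints of $I$. The coefficients of $M$ are bounded,
so $F\ge0$ by the parabolic maximum principle.
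\end{proof}

The first consequence concerns the Poisson semigroups.

\begin{lemma} \label{lem:Pois}
Let $\kappa\ge0$, $y>0$ and $A_i=(\mathbb M_i+\kappa)^{1/2}$.
\begin{itemize}
\item[(a)] Under {\rm(H)}, each $e^{-yA_i}$ is a contraction on $L^1(dm)$.
\item[(b)] Under {\rm(C)}, $e^{-yA_1}\oplus\dots\oplus e^{-yA_d}$ is a contraction on $L^1(dm;\mathbb C^d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma_y$ be the probability measure on $(0,\infty)$ with $\int e^{-t\lambda}d\sigma_y(t)=e^{-y\sqrt\lambda}$,
$\lambda\ge0$. Then $e^{-yA_i}=\int e^{-\kappa t}Q_t^i\,d\sigma_y(t)$. Under (C), Minkowski's inequality gives
$(\sum_i|Q_t^iG_i|^2)^{1/2}\le P_t|G|$, and (b) follows.

For (a), by positivity and symmetry it is enough to show that $S_y\one\le\one$, where $S_y=\exp(-y\mathbb M_i^{1/2})$.
By Lemma \ref{lem:comp}, for $f\ge0$,
$$
\langle x_iQ_t^i\one,f\rangle=\langle\one,Q_t^i(x_if)\rangle
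\le\langle x_i,P_tf\rangle+2t\langle\nabla x_i,\nabla P_tf\rangle=\langle(1+2tL)P_tx_i,f\rangle.
$$
Differentiation in $\lambda$ shows that $\int(1+2t\lambda)e^{-t\lambda}d\sigma_y(t)=(1+y\sqrt\lambda)e^{-y\sqrt\lambda}$. Thus
$$
x_iS_y\one\le\big(1+y\sqrt L\big)e^{-y\sqrt L}x_i.
$$
We have $|(1+s)e^{-s}-1|\le\min(s,s^2)$ for $s\ge0$, and $x_i\in H^1=\domain\sqrt L$. So the right-hand side is
$x_i+o(y)$ in $L^2$ as $y\to0^+$, and $S_y\one\le\one+r_y$ with $\|r_y\|_2=o(y)$. Iterating, we get
$$
S_y\one\le\one+\sum_{k=0}^{n-1}S_{ky/n}\,r_{y/n},\qquad n\ge1.
$$
The sum has $L^2$ norm at most $n\|r_{y/n}\|_2$, which tends to $0$ as $n\to\infty$.
\end{proof}

\section{Weighted square function estimates} \label{sec:sq}

In this section we assume (H), fix $p>2$ and write
$$
q=p',\qquad \theta=2-q\in(0,1),\qquad\textrm{so that}\qquad 1-\theta=\frac1{p-1},\qquad\frac{1+\theta}{1-\theta}=2p-3.
$$
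We also fix a strictly positive $u\in C(\overline X)$ and define the weights
$$
Z_i=\tfrac13\widehat P_t^iu+\tfrac23\widehat P_{3t}^iu,\qquad i=1,\ldots,d.
$$
By Lemma \ref{lem:comp} these are strictly positive functions on $X\times(0,\infty)$.
We will estimate one square function with the weights $Z_i^{-\theta}$ and another with the weights $Z_i^\theta$.
Such a splitting is familiar from bilinear embedding theorems, cf.\ \cite{CD,W2}. Here the weight depends on the direction~$i$.

Let $B(h,a)=|h|^2a^{-\theta}$ for $h\in\mathbb C^k$ and $a>0$. The second derivative of $B$ in the direction $(\xi,\tau)$ equals
\begin{equation} \label{hess}
a^{-\theta}\bigg(\frac{2|\xi|^2}{2p-3}+\theta(1+\theta)\Big|\frac{\tau h}a-\frac{2\xi}{1+\theta}\Big|^2\bigg).
\end{equation}
In particular, $B$ is convex.

\subsection{Estimate for the differentiated semigroups}

Differences of a symmetric Markov semigroup at times $t$ and $3t$ can be controlled by martingale differences.
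This idea comes from Hyt\"onen and Naor \cite{HN}, see also Xu \cite{X}. We need a weighted version.

\begin{lemma} \label{lem:step}
Let $T$ be an integral operator on a finite measure space $(X,\sigma)$ with a symmetric, bounded, strictly positive kernel
$K$, and let $T\one\le\one$. Let $z=(h,a)$, where $a$ is a bounded strictly positive function and $|h|\lesssim a$. Then
$$
\int B\big(h-T^2h,\tfrac13a+\tfrac23T^2a\big)\,d\sigma\le(2p-3)\int\big[B(z)-B(Tz)\big]\,d\sigma.
$$
\end{lemma}

\begin{proof}
For points $\zeta_j=(h_j,a_j)$ let $E(\zeta_1,\zeta_0)=(2p-3)^{-1}B(h_1-h_0,\frac13a_1+\frac23a_0)$.
Use Taylor's formula, \eqref{hess}, and Jensen's inequality for the measure $2(1-s)ds$ on $(0,1)$, whose mean is $1/3$. This gives
$$
B(\zeta_1)-B(\zeta_0)-\nabla B(\zeta_0)\cdot(\zeta_1-\zeta_0)
\ge\frac{|h_1-h_0|^2}{2p-3}\int_0^1\frac{2(1-s)\,ds}{[sa_1+(1-s)a_0]^\theta}\ge E(\zeta_1,\zeta_0).
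$$
Take $\zeta_1=z(x)$, $\zeta_0=Tz(y)$ and integrate against $K(x,y)d\sigma(x)$.
By homogeneity, $\nabla B(\zeta_0)\cdot\zeta_0=(2-\theta)B(\zeta_0)\ge B(\zeta_0)$. Since $T\one\le\one$, we obtain
$$
\int E\big(z(x),Tz(y)\big)K(x,y)\,d\sigma(x)\le T\big(B(z)\big)(y)-B\big(Tz(y)\big).
$$
Next, $3^\theta\le1+2\theta\le2p-3$, so $E(\zeta_1,0)\le B(\zeta_1)$. As $E$ is convex in the second argument,
$$
E\big(z(x),T^2z(x)\big)\le\int E\big(z(x),Tz(y)\big)K(x,y)\,d\sigma(y)+\big(1-T\one(x)\big)B\big(z(x)\big).
$$
Integrate this in $x$, apply the preceding bound and use $\int T(B(z))\,d\sigma=\int B(z)\,T\one\,d\sigma$.
All the integrals are finite, because $B(z)$ and $B(Tz)$ are bounded.
\end{proof}

\begin{proposition} \label{prop:A}
Let $\kappa\ge0$ and let $G=(G_1,\ldots,G_d)$ satisfy $|G|\le u$. Put
$$
\Delta_i(t)=e^{-\kappa t}Q_t^iG_i-e^{-3\kappa t}Q_{3t}^iG_i.
$$
Then
$$
\sum_{i=1}^d\int_0^\infty\!\!\int_X|\Delta_i(t)|^2Z_i^{-\theta}\,dm\,\frac{dt}t\le(2p-3)\log2\;\|G\|_q^q.
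$$
\end{proposition}

\begin{proof}
Fix $i$ and set
$$
d\sigma=x_i^2dm,\qquad h_t=e^{-\kappa t}T_t^i(G_i/x_i),\qquad a_t=e^{-\kappa t}T_t^iu,\qquad
\Phi(t)=\int B(h_t,a_t)\,d\sigma.
$$
By Lemma \ref{lem:comp}, we may apply Lemma \ref{lem:step} to $z=(h_t,a_t)$ and $T=e^{-\kappa s}T_s^i$, for any $t\ge0$ and $s>0$.
It shows first that $0\le\Phi(s)\le\Phi(0)$. Now take $s=t$. We have $\Delta_i(t)=x_i(h_t-h_{3t})$, and
$\frac13a_t+\frac23a_{3t}\le Z_i$ by Lemma \ref{lem:comp}. Hence
$$
\int_X|\Delta_i(t)|^2Z_i^{-\theta}\,dm\le(2p-3)\big[\Phi(t)-\Phi(2t)\big].
$$
For $0<\epsilon<r$,
$$
\int_\epsilon^r\big[\Phi(t)-\Phi(2t)\big]\frac{dt}t\le\int_\epsilon^{2\epsilon}\Phi(t)\frac{dt}t
\le\log2\int_X|G_i|^2u^{-\theta}dm.
$$
It remains to sum over $i$ and to note that $|G|^2u^{-\theta}\le|G|^q$.
\end{proof}

\subsection{Estimate for the original semigroup}

\begin{proposition} \label{prop:B}
Let $g\in C(\overline X)$ satisfy $3|g|^{p-1}\le u$. Then
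$$
\sum_{i=1}^d\int_0^\infty\!\!\int_X|\partial_iP_tg|^2Z_i^\theta\,dm\,dt\le12N,\qquad\textrm{where}\quad N=\frac{\|u\|_q^q}{q(q-1)}.
$$
\end{proposition}

\begin{proof}
We write $\iint$ for the integral over $X\times(0,\infty)$ against $dm\,dt$. Put
$$
v=P_tg,\qquad U=\tfrac13P_tu+\tfrac23P_{3t}u,\qquad V=\tfrac13P_tu+2P_{3t}u.
$$
For $t>0$ these functions are smooth on $\overline X$ and satisfy the Neumann conditions. Moreover,
$$
\partial_tU=-LV,\qquad Z_i=U+\frac{2t}{x_i}\partial_iV.
$$

We first remove the dependence of the weight on $i$. Both $P_t$ and $\widehat P_t^i$ are positive and preserve $\one$,
so Jensen's inequality gives
\begin{equation} \label{point}
|v|\le U^{1-\theta},\qquad|\widehat P_t^ig|\le Z_i^{1-\theta}.
\end{equation}
Recall that $\partial_iv=\frac{x_i}{2t}(\widehat P_t^ig-v)$. Thus at the points where $Z_i>U$ we have
$$
|\partial_iv|\,(Z_i^\theta-U^\theta)\le\frac{x_i}tZ_i^{1-\theta}(Z_i^\theta-U^\theta)\le\frac{x_i}t(Z_i-U)=2\partial_iV.
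$$
At the other points the left-hand side is non-positive. Consequently, everywhere,
\begin{equation} \label{remove}
\sum_i|\partial_iv|^2Z_i^\theta\le|\nabla v|^2U^\theta+2|\nabla v||\nabla V|.
\end{equation}

Next we estimate gradients of the weights. Since
$$
-\frac{d}{dt}\int(P_tu)^q\,dm=q(q-1)\int B(\nabla P_tu,P_tu)\,dm,
$$
we have $\iint B(\nabla P_tu,P_tu)\le N$ and $\iint B(\nabla P_{3t}u,P_{3t}u)\le N/3$.
By convexity of $B$, for real $\alpha,\beta$,
$$
\iint\Big|\frac\alpha3\nabla P_tu+\frac{2\beta}3\nabla P_{3t}u\Big|^2U^{-\theta}\le\Big(\frac{\alpha^2}3+\frac{2\beta^2}9\Big)N.
$$
The choices $(\alpha,\beta)=(1,3)$ and $(2,4)$ give
\begin{equation} \label{fisher}
\iint|\nabla V|^2U^{-\theta}\le\frac73N,\qquad\iint|\nabla(U+V)|^2U^{-\theta}\le\frac{44}9N.
\end{equation}

Finally, we bound $J=\iint|\nabla v|^2U^\theta$. Integration by parts yields
\begin{align*}
-\frac d{dt}\int|v|^2U^\theta dm&=2\int|\nabla v|^2U^\theta dm+\theta\int U^{\theta-1}\nabla|v|^2\cdot\nabla(U+V)\,dm\\
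&\qquad-\theta(1-\theta)\int|v|^2U^{\theta-2}\,\nabla U\cdot\nabla V\,dm.
\end{align*}
In view of \eqref{point},
\begin{align*}
U^{\theta-1}\big|\nabla|v|^2\cdot\nabla(U+V)\big|&\le2|\nabla v||\nabla(U+V)|\le|\nabla v|^2U^\theta+|\nabla(U+V)|^2U^{-\theta},\\
|v|^2U^{\theta-2}\,\nabla U\cdot\nabla V&\le\tfrac14|\nabla(U+V)|^2U^{-\theta}.
\end{align*}
Also, $\int|g|^2u^\theta dm\le\|u\|_q^q\le2(1-\theta)N$. Inserting these bounds, integrating in $t$ and using \eqref{fisher}, we get
$$
J\le(2-\theta)J\le2(1-\theta)N+\Big(\theta+\frac{1-\theta}4\Big)\frac{44}9N\le\frac{44}9N.
$$
By \eqref{remove}, \eqref{fisher} and the Schwarz inequality, the sum in the proposition is at most
$\big(\frac{44}9+2(\frac{44}9\cdot\frac73)^{1/2}\big)N<12N$.
\end{proof}

\section{Riesz transforms} \label{sec:riesz}

We can now state the main theorem.

\begin{theorem} \label{thm:main}
Let $d\ge1$, $\nu\in(-1,\infty)^d$ and $1<p<\infty$. Let $\mathfrak R=(\mathfrak R^1,\ldots,\mathfrak R^d)$ be either
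$\mathfrak R_\nu$ or $\mathfrak R_\nu^M$. Then $\mathfrak R$ extends uniquely from $S_\nu$ to a bounded operator from
$L^p(d\eta_\nu)$ to $L^p(d\eta_\nu;\mathbb C^d)$, and the following hold.
\begin{itemize}
\item[(a)] If $p\le2$, then $\|\mathfrak R\|_p\le p^*-1$, and $\|\mathfrak R\|_p\to p^*-1$ as $\min_i\nu_i\to-1$.
\item[(b)] If $p>2$, then $\|\mathfrak R\|_p\le18(p^*-1)$. For $\nu\in[-1/2,\infty)^d$ one has $\|\mathfrak R\|_p\le p^*-1$.
\item[(c)] For every $p$ and $i$, $\;\cot\frac\pi{2p^*}\le\|\mathfrak R^i\|_p\le p^*-1$.
\end{itemize}
\end{theorem}

Since $\cot\frac{\pi}{2p^*}\ge\frac2\pi(p^*-1)$, the ratio $\|\mathfrak R\|_p/(p^*-1)$ lies in $[2/\pi,18]$ for all $p$, $d$ and $\nu$.
The lower bounds are proved in Section \ref{ssec:lower}. By Section \ref{ssec:FB}, see \eqref{ident}, the upper bounds are
a special case of the next result, in which regularity is not assumed.

\begin{theorem} \label{thm:gen}
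Consider the setting of Section \ref{ssec:gen} and let $\kappa\ge0$.
\begin{itemize}
\item[(a)] If $1<p\le2$, then $\|\RR_\kappa\|_p\le1/(p-1)$.
\item[(b)] If $2<p<\infty$ and {\rm(C)} holds, then $\|\RR_\kappa\|_p\le p-1$.
\item[(c)] If $2<p<\infty$ and {\rm(H)} holds, then $\|\RR^i_\kappa\|_p\le p-1$ for each $i$.
\item[(d)] If $2<p<\infty$ and {\rm(H)} holds, then $\|\RR_\kappa\|_p\le18(p-1)$.
\end{itemize}
\end{theorem}

\subsection{Upper bounds} \label{ssec:upper}

For items (a)--(c) we use the decomposition of Br\'ezis and Strauss \cite{BS}, in the manner of \cite{OSS,CJLL,O,BHV},
together with a function of Burkholder and \v{S}ver\'ak, see \cite{BMS}. This combination is the one behind the solution of
Iwaniec's conjecture, see \cite{AAB} and \cite[Section 1]{BHV}. We claim no novelty for the method,
but we prove the version that we need.

\begin{lemma} \label{lem:obst}
Let $m$ be finite and let $A$ be a positive self-adjoint operator on $L^2(dm;\mathbb C^k)$ with bounded inverse.
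Assume that $e^{-yA}$, $y>0$, are contractive in the norm of $L^1(dm;\mathbb C^k)$.
Let $T\colon L^2(dm;\mathbb C^k)\to L^2(dm;\mathbb C^l)$ be a linear contraction such that $TAf=0$ a.e.\ on $\{f=0\}$
for each $f\in\domain A$. Then $\|T\|_p\le1/(p-1)$ for $1<p\le2$.
\end{lemma}

\begin{proof}
Assume that $p<2$ and take $g\in L^2$. Let $\mu$ minimize $\langle A^{-1}(g-\mu),g-\mu\rangle$ over the weakly compact
convex set $\{|\mu|\le1\}$. Put $f=A^{-1}(g-\mu)$ and $\Omega=\{f\ne0\}$.
By minimality, $\real\langle f,\zeta-\mu\rangle\le0$ whenever $|\zeta|\le1$, so $\mu=f/|f|$ on $\Omega$.
By assumption, $Tg=T\mu$ a.e.\ on $\Omega^c$.

Let $\zeta=\mu$ on $\Omega$ and $\zeta=-(g-\mu)/|g-\mu|$ on $\Omega^c$, with $0/0=0$. Then
$\real\langle f-e^{-yA}f,\zeta\rangle\ge\|f\|_1-\|e^{-yA}f\|_1\ge0$.
Dividing by $y$ and letting $y\to0^+$, we get $\real\langle g-\mu,\zeta\rangle\ge0$. Hence
\begin{equation} \label{mass}
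\int_{\Omega^c}|g-\mu|\,dm\le\int_\Omega(|g|-1)\,dm.
\end{equation}

For $a,b\ge0$ let $\Lambda(a,b)=b^2-a^2$ if $a+b\le1$, and $\Lambda(a,b)=1-2a$ otherwise.
This function is $2$-Lipschitz in $a$. It satisfies $\Lambda\le1-2a$ everywhere and $\Lambda\le b^2-a^2$ for $a\le1$.
Using $\|T\mu\|_2\le\|\mu\|_2$ and \eqref{mass}, we obtain
\begin{align*}
\int_{\Omega^c}\Lambda(|g|,|Tg|)\,dm&\le\int_{\Omega^c}\big(|T\mu|^2-|\mu|^2+2|g-\mu|\big)\,dm\\
&\le m(\Omega)+2\int_\Omega(|g|-1)\,dm\le-\int_\Omega\Lambda(|g|,|Tg|)\,dm.
\end{align*}
Thus $\int\Lambda(|g|,|Tg|)\,dm\le0$, and the same holds with $g/t$ in place of $g$. A direct computation gives
$$
\int_0^\infty t^{p-1}\Lambda\Big(\frac at,\frac bt\Big)dt=\frac2{p(2-p)}\Big(b-\frac a{p-1}\Big)(a+b)^{p-1},
$$
and the integral of the absolute value is $\lesssim(a+b)^p$. The conclusion now follows from Fubini's theorem and
Burkholder's elementary inequality \cite{Bu}, which for $1<p\le2$ reads
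$$
b^p-\Big(\frac a{p-1}\Big)^p\le p^{2-p}\Big(b-\frac a{p-1}\Big)(a+b)^{p-1},\qquad a,b\ge0. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We first reduce to a regular setting with $\kappa>0$. As $\kappa\to0^+$, the operators
$\RR_\kappa=\RR_0L^{1/2}(L+\kappa)^{-1/2}$ converge strongly in $L^2$ to $\RR_0$. So we may assume that $\kappa>0$.

Let $X_k$ be open boxes increasing to $X$, with compact closures in $X$. They carry regular settings, which inherit (H) or (C).
On $L^2(X,dm)$ consider the closed forms $\int_{X_k}|\nabla f|^2dm$, defined for those $f$ whose restriction lies in $H^1(X_k)$.
They increase to the form of $L$. By the monotone convergence theorem for forms \cite{Si}, the associated operators
$L^{(k)}\oplus0$ converge to $L$ in the strong resolvent sense. Hence, for $g\in L^2\cap L^p$, the functions
$f_k=((L^{(k)}\oplus0)+\kappa)^{-1/2}g$ tend to $(L+\kappa)^{-1/2}g$ in $L^2$. For $G\in C_c^\infty(X;\mathbb C^d)$ this gives
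$$
\langle\RR_\kappa g,G\rangle=\lim_k\Big\langle f_k,\sum_i\partial_i^*G_i\Big\rangle
=\lim_k\int_{X_k}\nabla f_k\cdot\overline G\,dm.
$$
On $X_k$ the function $\nabla f_k$ is the Riesz transform of $g|_{X_k}$. Therefore each of the asserted bounds passes from
$X_k$ to $X$, and from now on the setting is regular.

The gradient of $f\in H^1$ vanishes a.e.\ on $\{f=0\}$. So (a) follows from Lemma \ref{lem:obst} with
$A=(L+\kappa)^{1/2}$ and $T=\RR_\kappa$; here $e^{-yA}$ is contractive on $L^1$ by subordination.

Let $A_i=(\mathbb M_i+\kappa)^{1/2}$. By \eqref{inter}, $\RR_\kappa^ig=A_i^{-1}\partial_ig$ for $g\in H^1$.
If $f\in\domain A_i$, then
$\langle\RR^i_\kappa g,A_if\rangle=\langle\partial_ig,f\rangle=\langle g,\partial_i^*f\rangle$.
Thus $(\RR_\kappa^i)^*A_if=\partial_i^*f$, and this vanishes a.e.\ on $\{f=0\}$.
In view of Lemma \ref{lem:Pois}, we can apply Lemma \ref{lem:obst}, with the exponent $p'$, to
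$T=\RR_\kappa^*$ and $A=A_1\oplus\dots\oplus A_d$ under (C), and to $T=(\RR_\kappa^i)^*$ and $A=A_i$ under (H).
By duality this proves (b) and (c).

We pass to (d) and use the notation of Section \ref{sec:sq}. Take $g\in C_c^\infty(X)$ and
$G\in C_c^\infty(X;\mathbb C^d)$, normalized by $\|g\|_p=3^{-1/(p-1)}$ and $\|G\|_q=1$. For $\lambda>0$,
$$
\lambda^{-1/2}=c_0\int_0^\infty\big(e^{-2t\lambda}-e^{-4t\lambda}\big)\frac{dt}{\sqrt t},\qquad c_0=\frac2{\sqrt\pi(\sqrt2-1)}.
$$
Together with \eqref{inter} and the symmetry of $Q_t^i$, this implies
$$
\langle\RR_\kappa g,G\rangle=c_0\sum_{i=1}^d\int_0^\infty e^{-\kappa t}\big\langle\partial_iP_tg,\Delta_i(t)\big\rangle\frac{dt}{\sqrt t}.
$$
Choose $u=(|G|^q+3^q|g|^p+\epsilon)^{1/q}$ with $\epsilon>0$. Then $|G|\le u$ and $3|g|^{p-1}\le u$.
As $\epsilon\to0^+$, we have $\|u\|_q^q\to2$ and so $N\to2(p-1)^2/p$.
Apply the Schwarz inequality with the weights $Z_i^{\pm\theta}$, use Propositions \ref{prop:A} and \ref{prop:B}, and let
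$\epsilon\to0^+$. The result is
$$
|\langle\RR_\kappa g,G\rangle|\le c_0\bigg(\frac{24(p-1)^2}p\,(2p-3)\log2\bigg)^{1/2}.
$$
Consequently,
$$
\|\RR_\kappa\|_p\le c_0\sqrt{24\log2}\;\omega(p)\,(p-1),\qquad\omega(p)=3^{1/(p-1)}\sqrt{2-3/p}.
$$
The function $\omega$ decreases on $[2,\infty)$, since there
$$
(\log\omega)'(p)=\frac3{2p(2p-3)}-\frac{\log3}{(p-1)^2}\le\frac{3/4-\log3}{(p-1)^2}<0.
$$
Further, $c_0\sqrt{24\log2}<11.12$ and $\omega(4)<1.613$, and the product of these numbers is less than $18$.
This proves (d) for $p\ge4$.

For $2<p<4$, complex interpolation between $\|\RR_\kappa\|_2\le1$ and $\|\RR_\kappa\|_4\le54$ gives
$\|\RR_\kappa\|_p\le54^{2-4/p}$. The ratio $54^{2-4/p}/(p-1)$ increases on $[2,4]$ and equals $18$ at $p=4$.
Thus (d) holds for all $p>2$.
\end{proof}

\begin{remark} \label{rem:open}
We do not know whether $18$ can be replaced by $1$ when $p>2$, $d\ge2$ and some $\nu_i<-1/2$.
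Nor do we claim that the constant $p^*-1$ in Theorem \ref{thm:main} is the best one for $p>2$.
\end{remark}

\subsection{Lower bounds} \label{ssec:lower}

\begin{proposition} \label{prop:low}
Let $d=1$, $\nu>-1$, $m=\eta_\nu$, $\kappa\ge0$ and $1<p<\infty$. Then
$$
\|\RR_\kappa\|_p\ge\max\Big(\cot\frac\pi{2p^*},\,\ell_p(\nu)\Big),\qquad
\ell_p(\nu)=\frac{\Gamma\big(\frac{\nu+1}p+\frac12\big)\,\Gamma\big(\frac{\nu+1}{p'}\big)}
{\Gamma\big(\frac{\nu+1}p\big)\,\Gamma\big(\frac{\nu+1}{p'}+\frac12\big)}.
$$
\end{proposition}

This completes the proof of Theorem \ref{thm:main}. Indeed, on functions of $x_i$ alone $\mathfrak R^i$ acts as a
one-dimensional $\RR_\kappa$ with the parameter $\nu_i$, and $\ell_p(\nu)\to p'/p=1/(p-1)$ as $\nu\to-1$.

\begin{proof}[Proof of Proposition \ref{prop:low}]
We dilate about an interior point and about the origin. Let $(x_0,Y,w_0(y))$ be either $(1/2,\mathbb R,1)$ or
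$(0,(0,\infty),y^{2\nu+1})$. Let $A_0$ be the operator in $L^2(Y,w_0)$ given by the form $\int|f'|^2w_0\,dy$ on its
maximal domain. It is injective, and we put $T_0=\partial_yA_0^{-1/2}$.

In the first case $\mathcal D=C_c^\infty(\mathbb R)$ is a core for $A_0$. In the second case let $\mathcal D$ consist of
the restrictions to $Y$ of even functions from $C_c^\infty(\mathbb R)$. This is again a core. Indeed,
\begin{equation} \label{gauss}
e^{-tA_0}e^{-ay^2}=(1+4at)^{-\nu-1}e^{-ay^2/(1+4at)},\qquad a>0,
\end{equation}
so the Gaussians span a dense invariant subspace of $\domain A_0$, hence a core, and each of them is a limit of
elements of $\mathcal D$ in the graph norm.

We claim that $\|T_0\|_p\le\|\RR_\kappa\|_p$ in both cases. Write the density of $\eta_\nu$ as $w_0(x-x_0)\rho(x)^2$.
Here $\rho$ is smooth and positive near $x_0$, and in the second case $\rho=\phi_1^\nu$ is even.
Let $Y_\epsilon=\{y:x_0+\epsilon y\in(0,1)\}$ and
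$$
\mathcal U_\epsilon\psi(x)=\frac{c_\epsilon}{\rho(x)}\,\psi\Big(\frac{x-x_0}\epsilon\Big),
$$
where $c_\epsilon>0$ makes $\mathcal U_\epsilon$ unitary from $L^2(Y_\epsilon,w_0)$ onto $L^2(d\eta_\nu)$. Define
$A_\epsilon=\epsilon^2\mathcal U_\epsilon^{-1}(L+\kappa)\mathcal U_\epsilon$ and
$T_\epsilon=\mathcal U_\epsilon^{-1}\RR_\kappa\mathcal U_\epsilon$, both extended by zero to $L^2(Y,w_0)$.

For $\psi\in\mathcal D$ and small $\epsilon$, Lemma \ref{lem:parts} applies to $\mathcal U_\epsilon\psi$.
Conjugation by $\rho$ removes the drift $2\rho'/\rho$ and produces a potential that is bounded near $x_0$.
Thus $A_\epsilon\psi\to A_0\psi$ in $L^2$ as $\epsilon\to0^+$. Since $\mathcal D$ is a core, $A_\epsilon\to A_0$ in the
strong resolvent sense, and therefore
$$
A_\epsilon^{1/2}\psi=A_\epsilon^{1/2}(1+A_\epsilon)^{-1}(\psi+A_\epsilon\psi)\to A_0^{1/2}\psi.
$$
On the other hand,
$$
T_\epsilon A_\epsilon^{1/2}\psi=\psi'-\epsilon\,(\rho'/\rho)(x_0+\epsilon y)\,\psi\to\psi'=T_0A_0^{1/2}\psi.
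$$
The $T_\epsilon$ are contractions and $A_0^{1/2}\mathcal D$ is dense, so $T_\epsilon\to T_0$ strongly in $L^2$.
For $\psi,\chi\in C_c(Y)$,
$$
|\langle T_\epsilon\psi,\chi\rangle|\le\|\RR_\kappa\|_p\|\mathcal U_\epsilon\psi\|_p\|\mathcal U_\epsilon\chi\|_{p'}
\to\|\RR_\kappa\|_p\|\psi\|_p\|\chi\|_{p'},
$$
and the claim follows.

In the first case $-T_0$ is the Hilbert transform, whose $L^p$ norm is $\cot\frac\pi{2p^*}$, see \cite{P}.

In the second case let $\gamma=(2\nu+2)/p$. The isometry $g\mapsto e^{\gamma s}g(e^s)$ of $L^p(Y,w_0)$ onto
$L^p(\mathbb R,ds)$ turns $T_0$ into a bounded operator $\widetilde T$ that commutes with translations.
If $\psi$ and $\widetilde T\psi$ lie in $L^1\cap L^p$, then $|\int\widetilde T\psi|\le\|\widetilde T\|_p|\int\psi|$.
To see this, test $\widetilde T$ on the convolution of $\psi$ with the indicator of $[0,r]$ and let $r\to\infty$.

We apply this to $g(y)=e^{-y^2}$, for which $\int_0^\infty g(y)y^{\gamma-1}dy=\frac12\Gamma(\frac\gamma2)$. By \eqref{gauss},
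$$
-T_0g(y)=\frac{2y}{\sqrt\pi}\int_0^\infty(1+4t)^{-\nu-2}e^{-y^2/(1+4t)}\frac{dt}{\sqrt t}\ge0,
$$
and Tonelli's theorem gives
$$
-\int_0^\infty T_0g(y)\,y^{\gamma-1}dy=\frac{\Gamma(\frac{\gamma+1}2)}{\sqrt\pi}
\int_0^\infty(1+4t)^{-\frac{\nu+1}{p'}-\frac12}\frac{dt}{\sqrt t}
=\frac{\Gamma(\frac{\gamma+1}2)\,\Gamma(\frac{\nu+1}{p'})}{2\,\Gamma(\frac{\nu+1}{p'}+\frac12)}.
$$
The quotient of the two integrals is $\ell_p(\nu)$.
\end{proof}

\subsection{Comments on Hankel, Laguerre and Jacobi settings}

Let $X=(0,\infty)^d$ and $\alpha\in(-1,\infty)^d$. The weights $w_i(x)=x^{2\alpha_i+1}$ and
$w_i(x)=x^{2\alpha_i+1}e^{-x^2}$ satisfy (H). The first choice is the setting of the modified Hankel transform.
For the second, the cutoff argument of Lemma \ref{lem:parts} shows that $L$ is diagonalized by the products of the Laguerre
polynomials $L_{k_i}^{\alpha_i}(x_i^2)$. After the substitution $x_i^2\mapsto x_i$, the operator $\RR_0$ becomes the vector
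of Riesz-Laguerre transforms. Its $L^p$ norm is therefore at most $18(p^*-1)$. This removes the restriction
$\alpha\in[-1/2,\infty)^d$ from the dimension-free bounds for this vector in \cite{MS,W2}.

For $p>2$ some global assumption such as (H) is needed, even when $d=1$. Consider the Jacobi weight
$w(x)=(\sin x)^{2\alpha+1}$ on $(0,\pi)$. Then $L\cos=(2\alpha+2)\cos$, and so
$$
\|\RR_0\|_p\ge\frac{\|\sin\|_p}{\sqrt{2\alpha+2}\,\|\cos\|_p}\simeq(\alpha+1)^{1/p-1/2},\qquad\alpha\to-1^+.
$$
Hence the uniformity in Theorem \ref{thm:main}(b) has no analogue for Jacobi polynomial expansions in their full parameter range.

\section{Sobolev spaces} \label{sec:Sob}

Let $\nu\in(-1,\infty)^d$ and $1<p<\infty$. The Sobolev space is
$$
\mathbf W_\nu^p=\{f\in L^p(d\eta_\nu):\nabla f\in L^p(d\eta_\nu)\},\qquad\|f\|_{\mathbf W_\nu^p}=\|f\|_p+\|\nabla f\|_p.
$$
The potential operator
$$
\mathfrak L_\nu^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty e^{-\kappa_\nu t}P_t\,\frac{dt}{\sqrt t}
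$$
has norm at most $\kappa_\nu^{-1/2}$ on $L^p(d\eta_\nu)$. It is symmetric and maps $S_\nu$ onto itself.
Since $S_\nu$ is dense in $L^{p'}(d\eta_\nu)$, it is injective. The potential space is
$\mathbf L_\nu^{p,1}=\mathfrak L_\nu^{-1/2}(L^p(d\eta_\nu))$, normed by
$\|\mathfrak L_\nu^{-1/2}g\|_{\mathbf L_\nu^{p,1}}=\|g\|_p$. For $d=1$ these are the spaces of \cite[Section 8]{LN}.

Put $C_p=1/(p-1)$ for $p\le2$ and $C_p=18(p-1)$ for $p>2$.

\begin{theorem} \label{thm:Sob}
Let $d\ge1$, $\nu\in(-1,\infty)^d$ and $1<p<\infty$. Then $\mathbf W_\nu^p=\mathbf L_\nu^{p,1}$, and each $f$ in this space satisfies
$$
\max\big(C_p^{-1}\|\nabla f\|_p,\ \sqrt{\kappa_\nu}\,\|f\|_p\big)\le\|f\|_{\mathbf L_\nu^{p,1}}
\le C_{p'}\|\nabla f\|_p+\sqrt{\kappa_\nu}\,\|f\|_p.
$$
If $d=1$ or $\nu\in[-1/2,\infty)^d$, then $C_p$ and $C_{p'}$ can be replaced by $p^*-1$.
\end{theorem}

\begin{proof}
Let $f=\mathfrak L_\nu^{-1/2}g$ with $g\in L^p(d\eta_\nu)$. Approximating $g$ by elements of $S_\nu$ and using
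Theorem \ref{thm:main}, we see that $\nabla f=\mathfrak R_\nu g$ in the weak sense.
This gives $f\in\mathbf W_\nu^p$ and the first inequality.

Conversely, let $f\in\mathbf W_\nu^p$ and $h\in S_\nu$. Lemma \ref{lem:parts}, applied by linearity to
$\mathfrak L_\nu^{-1/2}h\in S_\nu$, yields
$$
\big\langle f,\mathfrak L_\nu^{1/2}h\big\rangle
=\langle\nabla f,\mathfrak R_\nu h\rangle+\kappa_\nu\big\langle f,\mathfrak L_\nu^{-1/2}h\big\rangle.
$$
By Theorem \ref{thm:main}, the modulus of the right-hand side is at most $K\|h\|_{p'}$, where
$K=C_{p'}\|\nabla f\|_p+\sqrt{\kappa_\nu}\|f\|_p$. So there is $g$ with $\|g\|_p\le K$ such that
$\langle f,\mathfrak L_\nu^{1/2}h\rangle=\langle g,h\rangle$ for all $h\in S_\nu$.
Then $f-\mathfrak L_\nu^{-1/2}g$ annihilates $S_\nu$, and hence $f=\mathfrak L_\nu^{-1/2}g$.
The last assertion follows in the same way from the sharper bounds in Theorem \ref{thm:main}.
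\end{proof}

\begin{thebibliography}{99}

\bibitem{AAB} A.\ Agazzi, K.\ Astala, R.\ Ba\~nuelos et al.,
\emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling-Ahlfors transform}, arXiv:2609.28311.

\bibitem{BMS} A.\ Baernstein II, S.\ Montgomery-Smith,
\emph{Some conjectures about integral means of $\partial f$ and $\overline\partial f$},
in: Complex analysis and differential equations (Uppsala, 1997), Uppsala, 1999, 92--109.

\bibitem{Ba} D.\ Bakry,
\emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee},
S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math.\ 1247, Springer, 1987, 137--172.

\bibitem{BHV} R.\ Ba\~nuelos, M.\ Hormozi, A.\ Volberg,
\emph{The Br\'ezis-Strauss decomposition and its applications}, arXiv:2612.06870.

\bibitem{BO} R.\ Ba\~nuelos, A.\ Os\c{e}kowski,
\emph{Sharp martingale inequalities and applications to Riesz transforms on manifolds, Lie groups and Gauss space},
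J.\ Funct.\ Anal.\ 269 (2015), 1652--1713.

\bibitem{BDFS} J.J.\ Betancor, E.\ Dalmasso, J.C.\ Fari\~na, R.\ Scotto,
\emph{Bellman functions and dimension free $L^p$ estimates for the Riesz transforms in Bessel settings}, arXiv:1803.00789.

\bibitem{BS} H.\ Br\'ezis, W.A.\ Strauss,
\emph{Semi-linear second-order elliptic equations in $L^1$}, J.\ Math.\ Soc.\ Japan 25 (1973), 565--590.

\bibitem{Bu} D.L.\ Burkholder,
\emph{A proof of Pe\l{}czy\'nski's conjecture for the Haar system}, Studia Math.\ 91 (1988), 79--83.

\bibitem{CD} A.\ Carbonaro, O.\ Dragi\v{c}evi\'c,
\emph{Bellman function and linear dimension-free estimates in a theorem of Bakry}, J.\ Funct.\ Anal.\ 265 (2013), 1085--1104.

\bibitem{CDLY} P.\ Chen, X.T.\ Duong, J.\ Li, L.\ Yan,
\emph{Riesz transforms on complete Riemannian manifolds for $p>2$}, arXiv:2611.35488.

\bibitem{CJLL} R.\ Chen, R.\ Jiang, B.\ Li, H.-Q.\ Li,
\emph{The Coulhon-Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

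\bibitem{HN} T.\ Hyt\"onen, A.\ Naor,
\emph{Heat flow and quantitative differentiation}, J.\ Eur.\ Math.\ Soc.\ 21 (2019), 3415--3466.

\bibitem{LN} B.\ Langowski, A.\ Nowak,
\emph{On derivatives, Riesz transforms and Sobolev spaces for Fourier-Bessel expansions}, arXiv:2010.10376.

\bibitem{MS} G.\ Mauceri, M.\ Spinelli,
\emph{Riesz transforms and spectral multipliers of the Hodge-Laguerre operator}, J.\ Funct.\ Anal.\ 269 (2015), 3402--3457.

\bibitem{N} A.\ Nowak,
\emph{On Riesz transforms for Laguerre expansions}, J.\ Funct.\ Anal.\ 215 (2004), 217--240.

\bibitem{NS} A.\ Nowak, P.\ Sj\"ogren,
\emph{Riesz transforms for Jacobi expansions}, J.\ Anal.\ Math.\ 104 (2008), 341--369.

\bibitem{O} E.M.\ Ouhabaz,
\emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators},
arXiv:2610.19469.

\bibitem{OSS} Y.\ Ouyang, D.\ Spector, C.B.\ Stockdale,
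\emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$}, arXiv:2608.18068.

\bibitem{P} S.K.\ Pichorides,
\emph{On the best values of the constants in the theorems of M.\ Riesz, Zygmund and Kolmogorov},
Studia Math.\ 44 (1972), 165--179.

\bibitem{Si} B.\ Simon,
\emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems},
J.\ Funct.\ Anal.\ 28 (1978), 377--385.

\bibitem{St} E.M.\ Stein,
\emph{Some results in harmonic analysis in $\mathbb R^n$, for $n\to\infty$}, Bull.\ Amer.\ Math.\ Soc.\ 9 (1983), 71--73.

\bibitem{W1} B.\ Wr\'obel,
\emph{Dimension free $L^p$ estimates for Riesz transforms via an $H^\infty$ joint functional calculus}, arXiv:1404.6921.

\bibitem{W2} B.\ Wr\'obel,
\emph{Dimension-free $L^p$ estimates for vectors of Riesz transforms associated with orthogonal expansions},
Anal.\ PDE 11 (2018), 745--773.

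\bibitem{X} Q.\ Xu,
\emph{Vector-valued Littlewood-Paley-Stein theory for semigroups II}, arXiv:1803.05107.

\end{thebibliography}

\end{document}
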